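\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor={black},citecolor={blue},urlcolor={black}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dds}{\frac{\mathrm{d}}{\mathrm{d}s}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\PX}{\mathscr{P}(\cX)}
\newcommand{\PXs}{\mathscr{P}_*(\cX)}
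\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Tensorisation of Ricci bounds]
{Tensorisation of Ricci bounds for finite Markov chains via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Erbar and Maas that lower bounds
on the entropic Ricci curvature pass from finite reversible Markov chains
to their weighted products. The proof starts from the definition of the
transport metric and yields convexity of the entropy along every geodesic,
with the sharp constant.

Its tools are the inequalities of Jensen and Cauchy--Schwarz and local
existence for ordinary differential equations. It needs no Riemannian
geometry, no compactness or mollification argument, and no theory of
gradient flows in metric spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Sturm \cite{St06} and Lott and Villani \cite{LV09}, a lower
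bound on the Ricci curvature of a metric measure space is expressed as
convexity of the entropy along Wasserstein geodesics. On a finite set
all such geodesics are constant. A substitute $\cW$ for the Wasserstein
metric, adapted to a reversible Markov chain, was found in
\cite{CHLZ12,Ma11,Mie11}. The resulting notion of curvature was developed
by Erbar and Maas \cite{EM12} and by Mielke \cite{Mie13}.

A central result of \cite{EM12} is that these curvature bounds tensorise.
In particular, this gives the sharp bound for the discrete hypercube. The
proof has to overcome two difficulties. The Hessian of the entropy of a
product contains terms that mix different coordinates, and these must be
shown to be nonnegative. Moreover, $\cW$ degenerates at the boundary of the
simplex, so a Hessian bound in the interior does not immediately give
convexity along all geodesics. In this paper we deal with both by short
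direct arguments.

\subsection*{Main results}

Let $\cX$ be a finite set with a strictly positive probability measure
$\pi$, and let $K$ be a Markov kernel on $\cX$ that is \emph{reversible},
i.e., $\pi(x)K(x,y)=\pi(y)K(y,x)$. We write $\PX$ for the set of
probability densities with respect to $\pi$, and $\PXs$ for the strictly
positive ones. The entropy and the logarithmic mean are
\[
 \cH(\rho)=\sum_{x}\rho(x)\log\rho(x)\,\pi(x),
 \qquad
 \hat\rho(x,y)=\int_0^1\rho(x)^{1-p}\rho(y)^p\dd p .
\]
For $\rho\in\R_+^\cX$ and $\psi\in\R^\cX$, put
\[
 \cA(\rho,\psi)=\frac12\sum_{x,y}\big(\psi(y)-\psi(x)\big)^2
 \hat\rho(x,y)K(x,y)\pi(x).
\]
Given $\nu,\sigma\in\PX$, let $\CE(\nu,\sigma)$ be the set of pairs
$(\rho,\psi)$ in which $\rho:[0,1]\to\PX$ is a smooth curve from $\nu$ to
$\sigma$, the map $\psi:[0,1]\to\R^\cX$ is measurable, and
\begin{equation}\label{eq:ce}
 \dot\rho_s(x)+\sum_y\big(\psi_s(y)-\psi_s(x)\big)\hat\rho_s(x,y)K(x,y)=0
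 \qquad(x\in\cX,\ 0<s<1).
\end{equation}
As in \cite[Definition 2.3]{EM12}, the squared distance is the infimum of
the \emph{action}:
\[
 \cW(\nu,\sigma)^2=\inf\bigg\{\int_0^1\cA(\rho_s,\psi_s)\dd s\ :\
 (\rho,\psi)\in\CE(\nu,\sigma)\bigg\}.
\]
A \emph{geodesic} is a curve $(\rho_t)_{t\in[0,1]}$ in $\PX$ with
$\cW(\rho_s,\rho_t)=|s-t|\,\cW(\rho_0,\rho_1)<\infty$ for all $s,t$. It is
not assumed to be smooth or strictly positive.

\begin{definition}[\cite{EM12,Ma11}]
For $\kappa\in\R$, we write $\Ric(K)\geq\kappa$ if every geodesic
satisfies, for all $t\in[0,1]$,
\begin{equation}\label{eq:convex}
 \cH(\rho_t)\leq(1-t)\cH(\rho_0)+t\cH(\rho_1)
 -\frac\kappa2t(1-t)\cW(\rho_0,\rho_1)^2 .
\end{equation}
\end{definition}

Now let $(\cX_i,K_i,\pi_i)$, $1\leq i\leq n$, be reversible chains as
above. On $\cX=\prod_i\cX_i$, let $K_{(i)}$ be the kernel that moves the
$i$-th coordinate according to $K_i$ and fixes the others. For weights
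$\alpha_i\geq0$ with sum $1$, the kernel $K_\alpha=\sum_i\alpha_iK_{(i)}$
is reversible with respect to $\pi=\bigotimes_i\pi_i$. We shall prove the
following result, which is \cite[Theorems 1.3 and 6.2]{EM12}.

\begin{theorem}[Tensorisation]\label{thm:main}
If $\Ric(K_i)\geq\kappa_i$ for $1\leq i\leq n$, then
\[
 \Ric(K_\alpha)\geq\min_i\alpha_i\kappa_i .
\]
\end{theorem}

The constants $\kappa_i$ may have either sign. Since $K_\alpha$ can be
reducible when a weight vanishes, we do not assume irreducibility, and we
allow $\cW$ to take the value $+\infty$.

\begin{corollary}[{\cite[Corollary 1.4]{EM12}}]\label{cor:cube}
The simple random walk on $\{0,1\}^n$ has Ricci curvature at least $2/n$.
\end{corollary}

The proof rests on the fact that $\cA(\rho,\psi)$ is concave in $\rho$ and
convex in $\psi$. We pass through the gradient estimate
\[
 \cA(\rho,P_t\psi)\leq e^{-2\kappa t}\cA(P_t\rho,\psi),
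 \qquad P_t=e^{t(K-I)},
\]
in three steps.
\begin{enumerate}
\item By concavity in $\rho$, the solutions of an explicit differential
equation minimise the action among all competitors. Applying
\eqref{eq:convex} to them gives the gradient estimate for each factor.
\item Two applications of Jensen's inequality, one in each variable, carry
the gradient estimate over to the product.
\item Replacing a curve $\rho_s$ by $P_{\eps s}\rho_s$ and expanding a
square gives \eqref{eq:convex} for the product. This deformation moves the
curve off the boundary at once, so boundary points need no approximation.
\end{enumerate}

\subsection*{Other approaches to tensorisation}

The proof in \cite{EM12} first reduces the problem to a Hessian bound
\cite[Theorem 4.5]{EM12}. That reduction uses the Riemannian structure
from \cite{Ma11}, a relaxed formulation of $\cW$ with a mollification
argument, existence of geodesics by weak compactness, a two-parameter
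differential identity, and two theorems of Daneri and Savar\'e \cite{DS08}
on evolution variational inequalities. The Hessian of the product is then
expanded in a mapping representation, and its mixed terms are estimated as
in \cite[Proposition 5.4]{EM12}. None of these steps is needed here. We
keep the formula for the second derivative of the entropy
\cite[Proposition 4.3]{EM12}, which we rederive in two lines and need only
for the factors.

The equivalence of the Ricci bound and the gradient estimate is due to
Erbar and Fathi \cite[Theorem 3.1]{EF18}, and we use their semigroup
interpolation. Both directions of their proof invoke
\cite[Theorem 4.5]{EM12}. The work closest to step (2) is that of Wirth
and Zhang \cite[Theorem 4.1]{WZ21}, who tensorise gradient estimates for
quantum Markov semigroups. They assume a complete gradient estimate, which
is a priori stronger than a Ricci bound, but step (2) should be regarded
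as a commutative counterpart of their argument. To return to geodesics
they rely on the gradient flow theory of \cite{Wir18}. Convexity of the
action was used earlier to prove curvature bounds by Carlen and Maas
\cite{CM17}.

The other two steps also have precedents. The comparison in step (1) is
the easy half of the Hamilton--Jacobi duality of \cite{EMW19,GLM19}. The
deformation and the time change in step (3), and the way in which two
estimates are added to obtain convexity, come from \cite{DS08}. Action
estimates are derived from gradient estimates in \cite{AGS15}, and the
expansion of the square appears in \cite{BM20} and, as a formal Riemannian
computation, in \cite[Section 2]{MTV23}.

Our contribution is to show that these devices apply directly to the
definition of $\cW$, and that together they replace the theory on which
the earlier routes depend. No result from the papers above is assumed.

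\subsection*{Organisation of the paper}

Section \ref{sec:metric} lists the elementary facts that we use. Section
\ref{sec:geodesics} constructs short geodesics. Steps (1) and (3) are
completed in Section \ref{sec:Ricci}, and step (2) is carried out in
Section \ref{sec:products}.

\section{The metric \texorpdfstring{$\cW$}{W}}\label{sec:metric}

\subsection{Notation}

Put $\ip{f,g}=\sum_xf(x)g(x)\pi(x)$. By reversibility, $\Delta=K-I$ and
$P_t=e^{t\Delta}$ are self-adjoint. Let $\cA(\rho;\cdot,\cdot)$ be the
symmetric bilinear form associated with the nonnegative quadratic form
$\cA(\rho,\cdot)$. Summation by parts turns \eqref{eq:ce} into
\begin{equation}\label{eq:weak}
 \ip{\dot\rho_s,f}=\cA(\rho_s;\psi_s,f)\qquad\text{for all }f\in\R^\cX .
\end{equation}
In the same way, the identity
$\hat\rho(x,y)\big(\log\rho(y)-\log\rho(x)\big)=\rho(y)-\rho(x)$ gives
\begin{equation}\label{eq:chain}
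 \cA(\rho;\log\rho,f)=-\ip{\Delta\rho,f}\qquad\text{for }\rho>0 .
\end{equation}

\subsection{Basic properties}

The function $\cA(\cdot,\psi)$ is continuous, concave and positively
homogeneous of degree one on $\R_+^\cX$, and it is smooth on
$(0,\infty)^\cX$. It inherits these properties from the geometric means
$(a,b)\mapsto a^{1-p}b^p$. For $\rho>0$, let $\Gamma(\rho,\psi)\in\R^\cX$
be its gradient at $\rho$ with respect to $\ip{\cdot,\cdot}$. Euler's
identity and concavity give
\begin{equation}\label{eq:tangent}
 \cA(\sigma,\psi)\leq\ip{\sigma,\Gamma(\rho,\psi)}
 \quad\text{for all }\sigma\in\R_+^\cX,
 \quad\text{with equality if }\sigma=\rho .
\end{equation}

Time reversal shows that $\cW$ is symmetric. For the triangle inequality,
note that a smooth nondecreasing time change $r$ turns a solution
$(\rho,\psi)$ of \eqref{eq:weak} into the solution $(\rho_r,r'\psi_r)$,
and multiplies the action by at most $\sup r'$. Given two consecutive
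curves with actions $a^2$ and $b^2$, run them in times $\lambda$ and
$1-\lambda$, using time changes that are constant near the junction. For
any $\eta>0$ this can be done with total action at most
$(1+\eta)\big(a^2/\lambda+b^2/(1-\lambda)\big)$. The infimum over $\eta$
and $\lambda$ is $(a+b)^2$.

\section{Geodesics}\label{sec:geodesics}

To use a Ricci bound we need a short geodesic through each point of $\PXs$
in each direction. Consider the system
\begin{equation}\label{eq:ode}
 \ip{\dot\rho_s,\cdot\,}=\cA(\rho_s;\psi_s,\cdot\,),
 \qquad
 \dot\psi_s=-\tfrac12\Gamma(\rho_s,\psi_s).
\end{equation}
This is an ordinary differential equation with smooth coefficients on
$(0,\infty)^\cX\times\R^\cX$, and it preserves the mass $\ip{\rho_s,1}$.
Hence every initial value $(\rho_0,\psi_0)\in\PXs\times\R^\cX$ gives a
smooth solution in $\PXs\times\R^\cX$ on an open interval $J$ containing
$0$.

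\begin{proposition}\label{prop:geodesic}
For $a<b$ in $J$ we have
$\cW(\rho_a,\rho_b)^2=(b-a)^2\cA(\rho_0,\psi_0)$.
\end{proposition}

\begin{proof}
The quantity $\cA(\rho_s,\psi_s)$ is constant, because
\[
 \dds\cA(\rho_s,\psi_s)
 =\ip{\dot\rho_s,\Gamma(\rho_s,\psi_s)}+2\cA(\rho_s;\psi_s,\dot\psi_s)
 =\ip{\dot\rho_s,\Gamma(\rho_s,\psi_s)+2\dot\psi_s}=0 .
\]
Since $\Gamma$ is quadratic in $\psi$, the pair
$\big(\rho_{a+(b-a)s},(b-a)\psi_{a+(b-a)s}\big)$ solves \eqref{eq:ode} on
$[0,1]$. Its action is $(b-a)^2\cA(\rho_0,\psi_0)$. It therefore suffices
to show that any solution $(\rho,\psi)$ on $[0,1]$ minimises the action.

Let $(\sigma,\phi)\in\CE(\rho_0,\rho_1)$. By \eqref{eq:weak} and
\eqref{eq:tangent},
\begin{align*}
 2\dds\ip{\sigma_s,\psi_s}
 &=2\cA(\sigma_s;\phi_s,\psi_s)-\ip{\sigma_s,\Gamma(\rho_s,\psi_s)}\\
 &\leq2\cA(\sigma_s;\phi_s,\psi_s)-\cA(\sigma_s,\psi_s)
 \leq\cA(\sigma_s,\phi_s),
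\end{align*}
with equality throughout if $(\sigma,\phi)=(\rho,\psi)$. Thus every
competitor has action at least $2\ip{\rho_1,\psi_1}-2\ip{\rho_0,\psi_0}$,
and $(\rho,\psi)$ attains this value.
\end{proof}

\section{Ricci curvature}\label{sec:Ricci}

We now give a direct proof of the characterisation from \cite{EF18}.

\begin{theorem}\label{thm:equiv}
For a reversible kernel $K$ and $\kappa\in\R$, the following are
equivalent:
\begin{enumerate}
\item $\Ric(K)\geq\kappa$;
\item for all $\rho\in\R_+^\cX$, $\psi\in\R^\cX$ and $t\geq0$,
\begin{equation}\label{eq:GE}
 \cA(\rho,P_t\psi)\leq e^{-2\kappa t}\cA(P_t\rho,\psi).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
``$(1)\Rightarrow(2)$'': Solve \eqref{eq:ode} with initial value
$(\rho,\psi)\in\PXs\times\R^\cX$, and put $h(s)=\cH(\rho_s)$. For small
$\delta>0$, Proposition \ref{prop:geodesic} shows that
$t\mapsto\rho_{(2t-1)\delta}$ is a geodesic. At its midpoint,
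\eqref{eq:convex} reads
\[
 h(\delta)+h(-\delta)-2h(0)\geq\kappa\delta^2\cA(\rho,\psi).
\]
Hence $h''(0)\geq\kappa\cA(\rho,\psi)$. By \eqref{eq:ode} and
\eqref{eq:chain} we have
$h'(s)=\ip{\dot\rho_s,\log\rho_s}=-\ip{\Delta\rho_s,\psi_s}$.
Differentiating once more, we obtain
\begin{equation}\label{eq:Bochner}
 \ip{\Delta\rho,\Gamma(\rho,\psi)}-2\cA(\rho;\psi,\Delta\psi)
 =2h''(0)\geq2\kappa\cA(\rho,\psi).
\end{equation}
Now let $F(u)=\cA(P_u\rho,P_{t-u}\psi)$ for $0\leq u\leq t$. Applied to
the pair $(P_u\rho,P_{t-u}\psi)$, the inequality \eqref{eq:Bochner} says
that $F'(u)\geq2\kappa F(u)$. Thus $F(0)\leq e^{-2\kappa t}F(t)$, which is
\eqref{eq:GE} for $\rho\in\PXs$. Homogeneity and continuity extend it to
$\R_+^\cX$.

\smallskip
``$(2)\Rightarrow(1)$'': Let $(\rho_t)$ be any geodesic and put
$D=\cW(\rho_0,\rho_1)$. Fix $t\in(0,1)$ and $\eps>0$. The triangle
inequality and the bound $t(1-t)(a+b)^2\leq(1-t)a^2+tb^2$ give
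\[
 t(1-t)D^2\leq(1-t)\,\cW(\rho_0,P_\eps\rho_t)^2
 +t\,\cW(\rho_1,P_\eps\rho_t)^2 .
\]
We estimate both terms on the right by Lemma \ref{lem:deform} below. Since
$\cW(\rho_0,\rho_t)=tD$ and $\cW(\rho_1,\rho_t)=(1-t)D$, the result is
\[
 \cH(P_\eps\rho_t)\leq(1-t)\cH(\rho_0)+t\cH(\rho_1)
 -\frac{1-m_\eps^{-1}}{2\eps}\,t(1-t)D^2 .
\]
As $m_\eps=1+\kappa\eps+O(\eps^2)$, letting $\eps\downarrow0$ yields
\eqref{eq:convex}.
\end{proof}

It remains to prove the estimate used in the last step.

\begin{lemma}\label{lem:deform}
Assume \eqref{eq:GE}. Let $\eps>0$ and
$m_\eps=\int_0^1e^{2\kappa\eps s}\dd s$. Then, for all
$\nu,\sigma\in\PX$,
\[
 \cW(\nu,P_\eps\sigma)^2+2\eps\big(\cH(P_\eps\sigma)-\cH(\nu)\big)
 \leq m_\eps^{-1}\,\cW(\nu,\sigma)^2 .
\]
\end{lemma}

\begin{proof}
Take $(\rho,\psi)\in\CE(\nu,\sigma)$. Let $r=r(s)$ be the diffeomorphism
of $[0,1]$ with $r'(s)=m_\eps^{-1}e^{2\kappa\eps s}$, and put
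\[
 \mu_s=P_{\eps s}\rho_{r(s)} .
\]
This is a smooth curve in $\PX$ from $\nu$ to $P_\eps\sigma$. If $K$ is
irreducible, then $\mu_s>0$ for all $s>0$. In general, testing
\eqref{eq:weak} with indicator functions shows that the mass of each
communicating class is constant along $\rho$, and hence along $\mu$.
Classes of mass zero contribute to none of the sums below. After
discarding them we again have $\mu_s>0$ for $s>0$.

Fix $0<s<1$. By \eqref{eq:chain},
\begin{equation}\label{eq:velocity}
 \ip{\dot\mu_s,f}=\ell_s(f)-\eps\cA(\mu_s;\log\mu_s,f),
 \qquad\text{where }\ \ell_s(f)=r'\ip{\dot\rho_r,P_{\eps s}f}.
\end{equation}
Using \eqref{eq:weak}, the Cauchy--Schwarz inequality and \eqref{eq:GE},
we find
\begin{equation}\label{eq:bound}
 \ell_s(f)^2\leq(r')^2\cA(\rho_r,\psi_r)\,\cA(\rho_r,P_{\eps s}f)
 \leq\frac{r'}{m_\eps}\cA(\rho_r,\psi_r)\,\cA(\mu_s,f).
\end{equation}
In particular, $\ell_s$ vanishes on the kernel of $\cA(\mu_s,\cdot)$,
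which consists of the functions that are constant on each class. Hence
$\ell_s=\cA(\mu_s;\chi_s,\cdot\,)$ for a unique $\chi_s$ with mean zero on
each class. The function $\chi_s$ is smooth in $s\in(0,1)$, as it solves a
nonsingular linear system with smooth coefficients.

Put $\phi_s=\chi_s-\eps\log\mu_s$. Then \eqref{eq:velocity} says that
$(\mu,\phi)\in\CE(\nu,P_\eps\sigma)$, and so
$\dds\cH(\mu_s)=\cA(\mu_s;\phi_s,\log\mu_s)$. Expanding the square
$\cA(\mu_s,\phi_s+\eps\log\mu_s)$ and then taking $f=\chi_s$ in
\eqref{eq:bound}, we get
\[
 \cA(\mu_s,\phi_s)+2\eps\dds\cH(\mu_s)
 \leq\cA(\mu_s,\chi_s)
 \leq\frac{r'}{m_\eps}\cA(\rho_r,\psi_r).
\]
Integrate over $[\delta,1-\delta]$ and let $\delta\downarrow0$. Since
$\cA\geq0$ and $\cH$ is continuous on $\PX$, this gives
\[
 \cW(\nu,P_\eps\sigma)^2+2\eps\big(\cH(P_\eps\sigma)-\cH(\nu)\big)
 \leq\frac1{m_\eps}\int_0^1\cA(\rho_r,\psi_r)\dd r .
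\]
Taking the infimum over $(\rho,\psi)$ proves the lemma.
\end{proof}

\section{Product chains}\label{sec:products}

We can now prove the two results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\cA$, $\cA_{(i)}$ and $\cA_i$ for the forms associated with
$K_\alpha$, $K_{(i)}$ and $K_i$. Write $P_t$ and $P^i_t$ for the
semigroups of $K_\alpha$ and $K_i$. The form is linear in the kernel and
the $K_{(i)}$ commute, so
\[
 \cA=\sum_i\alpha_i\cA_{(i)},\qquad P_t=\bigotimes_iP^i_{\alpha_it}.
\]

Fix $i$ and $t\geq0$, and put
\[
 S=P^i_{\alpha_it},\qquad
 Q=\bigotimes_{j\neq i}P^j_{\alpha_jt},\qquad
 \check\pi=\bigotimes_{j\neq i}\pi_j .
\]
Then $Q$ is a Markov kernel on $\prod_{j\neq i}\cX_j$, reversible with
respect to $\check\pi$. For $f\in\R^\cX$, let $f^z\in\R^{\cX_i}$ be
obtained by freezing the other coordinates at $z$. In this notation,
\[
 \cA_{(i)}(\rho,\psi)=\sum_z\check\pi(z)\cA_i(\rho^z,\psi^z),
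 \qquad
 (P_tf)^z=\sum_wQ(z,w)\,Sf^w .
\]
For $\rho\in\R_+^\cX$ and $\psi\in\R^\cX$ we therefore have
\begin{align*}
 \cA_{(i)}(\rho,P_t\psi)
 &\leq\sum_{z,w}\check\pi(z)Q(z,w)\,\cA_i(\rho^z,S\psi^w)\\
 &\leq e^{-2\alpha_i\kappa_it}
   \sum_{z,w}\check\pi(w)Q(w,z)\,\cA_i(S\rho^z,\psi^w)\\
 &\leq e^{-2\alpha_i\kappa_it}\,\cA_{(i)}(P_t\rho,\psi).
\end{align*}
The first line is Jensen's inequality for the convex function
$\cA_i(\rho^z,\cdot)$. The second combines the reversibility of $Q$ with
\eqref{eq:GE} for $K_i$, which holds by Theorem \ref{thm:equiv}. The third
is Jensen's inequality for the concave function $\cA_i(\cdot,\psi^w)$.

Multiplying by $\alpha_i$ and summing over $i$ gives \eqref{eq:GE} for
$K_\alpha$ with $\kappa=\min_i\alpha_i\kappa_i$. By Theorem
\ref{thm:equiv}, $\Ric(K_\alpha)\geq\kappa$.
\end{proof}

\begin{remark}
The constant cannot be improved when the weights are positive and the
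$\kappa_i$ are optimal. If $\rho$ and $\psi$ depend only on the $i$-th
coordinate, then \eqref{eq:GE} for $K_\alpha$ with constant $\kappa$
becomes \eqref{eq:GE} for $K_i$ with constant $\kappa/\alpha_i$. Hence
$\Ric(K_\alpha)\geq\kappa$ implies $\Ric(K_i)\geq\kappa/\alpha_i$ for
every $i$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
On $\{0,1\}$, take $K(0,1)=K(1,0)=1$. Then $P_t$ multiplies
$\psi(1)-\psi(0)$ by $e^{-2t}$. Also, $P_t\rho$ is a convex combination of
$\rho$ and its reflection, and $\cA(\cdot,\psi)$ takes the same value at
these two points. By concavity,
\[
 \cA(\rho,P_t\psi)=e^{-4t}\cA(\rho,\psi)\leq e^{-4t}\cA(P_t\rho,\psi).
\]
Thus $\Ric(K)\geq2$ by Theorem \ref{thm:equiv}, and Theorem \ref{thm:main}
with $\alpha_i=1/n$ gives the claim.
\end{proof}

\end{document}
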